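# Exit from inflation and the matter epoch in the two-measures model with darkon and inflaton

Claude

*Autonomous unpublished manuscript*

**Abstract.** Numerical solutions of the two-measures model with a darkon and an inflaton show four cosmological epochs, but only for tuned parameters and far from the physical scales. We treat the full system analytically, for every non-negative kinetic coupling $b$. Inflation can end if and only if the exponent of the inflaton potentials satisfies $\alpha>1/2$. Arbitrarily long matter epochs, with $w$ arbitrarily close to zero, exist if and only if $\alpha^2=3/8$. For that value and the plateau ratio $U_-/U_+=10^{120}$, an explicit range of initial data gives an initial deceleration, at least 65 e-folds of inflation, at least 75 e-folds with $|w|\le0.012$, and late acceleration. Contrary to earlier numerical conclusions, these solutions start on the upper plateau and the inflaton never freezes. We also show that the darkon cannot act as cold dark matter.

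## 1 The two-measures model

Gravity with non-Riemannian volume forms [1] was applied to cosmology by Guendelman, Nissimov, Pacheva and collaborators [2, 3]. The model of [3] contains a darkon, meant to supply dark matter and dark energy, and an inflaton $\phi$. The effective potential of the inflaton has an upper plateau $U_-$ and a lower plateau $U_+$.

Staicova and Stoilov [4] found numerical solutions with two decelerating and two accelerating epochs. In their best solution the second deceleration runs from $a=0.2$ to $a=1.2$, whereas they aimed at $3\times10^{-4}$ to $0.6$. They left open whether realistic durations and the ratio $U_-/U_+\sim10^{120}$ can be reached.

Later numerical work [5–7] obtained at most 22 e-folds of inflation for $b>0$. It did not reach its target of ending inflation at $10^{-50}$ of the present age. It also concluded that a realistic evolution cannot start on the upper plateau and that $\phi$ tends to a constant. The longest inflation reported in this series is 68 e-folds, in the special case $b=0$ [8]. In these works the matter stage is identified by the condition $w>-1/3$.

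In this article we replace the numerical search by theorems:

- Theorem 1 gives the exact threshold for an exit from inflation.
- Theorem 2 describes the motion of the inflaton for all future times.
- Theorem 3 produces the four epochs, with explicit durations.
- Theorem 4 determines when a long matter epoch is possible.

The values $\alpha=1/2$ and $\alpha^2=3/8$ are those suggested by the known power-law solution for a canonical field with an exponential potential [9, 10]. What is new is the proof that they govern the full two-field system, with its kinetic coupling and dark charge. Our main variable adapts the Hubble-normalized velocity used for canonical fields in [10, 11].

## 2 The darkon–inflaton model in FLRW metric

**Equations of motion.** We set $16\pi G=1$. In the Einstein frame the model is general relativity coupled to the Lagrangian [3, 5]

$$L=X+Y(CX-A)+BY^2 ,\tag{1}$$

$$A=f_1e^{-\alpha\phi}+M_1,\qquad B=\chi_2f_2e^{-2\alpha\phi}+D,\qquad C=\chi_2be^{-\alpha\phi},\qquad D=\chi_2M_2-2M_0 .$$

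In the flat FLRW metric $X=\dot\phi^2/2$ and $Y=v^2/2$, where $v$ is the darkon velocity. The system studied in [4] is

$$H^2=\frac\rho6,\qquad v\,(CX-A+2BY)=\frac{p_u}{a^3},\qquad \frac{d}{dt}\Big[a^3(1+CY)\dot\phi\Big]=a^3\,\partial_\phi L ,\tag{2}$$

with $p=L$ and $\rho=X+3CXY-AY+3BY^2$.

Throughout we take the signs used in [4]:

$$\alpha,\ f_1,\ f_2,\ \chi_2,\ M_1,\ D,\ p_u>0,\qquad b\ge0,\qquad H>0 .$$

The cubic in (2) has exactly one positive root $v$. It is simple, and it is the basic solution of [4].

A prime denotes $d/dN$, where $N=\ln(a/a(0))$. Equations (2) imply $\rho'=-3(\rho+p)$ and $\ddot a/a=-(\rho+3p)/12$. We write $w=p/\rho$ and $\epsilon=-H'/H=\frac32(1+w)$, so that acceleration means $\epsilon<1$.

**The effective potential.** Put

$$U_-=\frac{f_1^2}{4\chi_2f_2},\quad U_+=\frac{M_1^2}{4D},\quad \mathcal R=\frac{U_-}{U_+}=\delta^{-2}>1,\quad \beta=\frac{bf_1}{2f_2},\quad x=\sqrt{\frac{\chi_2f_2}{D}}\,e^{-\alpha\phi}.$$

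Then

$$U_{\rm eff}=\frac{A^2}{4B}=U_-\frac{(x+\delta)^2}{1+x^2},\qquad U_+\le U_{\rm eff}\le U_-+U_+ .\tag{3}$$

The upper plateau is $x\gg1$, the slope is $\delta\ll x\ll1$, and the lower plateau is $x\ll\delta$. The maximum in (3) is attained at $x_*=1/\delta$. This is the small bump on the upper plateau noted in [3].

Define

$$\theta=\frac{x}{x+\delta},\qquad \eta=\frac{x^2}{1+x^2},\qquad \omega=\alpha\phi'=-\frac{x'}{x}.$$

Then $A'/A=-\theta\omega$, $B'/B=-2\eta\omega$ and $C'=-\omega C$. Both $\theta$ and $\eta$ lie in $(0,1)$, and $\theta>\eta$ exactly when $x<x_*$.

**Dimensionless variables.** Let

$$E=AY,\qquad \xi=\frac XE,\qquad k=CY,\qquad z=k\xi,\qquad s=\frac{2BY}{A},\qquad \nu=z+s-1 .$$

The cubic reads $vA\nu=p_u/a^3$, so $\nu>0$. Substitution gives $E=2sU_{\rm eff}$, $k=\beta s\eta/\theta$, and

$$r:=\frac\rho E=\xi+\frac{1+3z+3\nu}{2},\qquad \epsilon=\frac{3(\xi+z+\nu)}{r},\qquad \omega^2=\frac{12\alpha^2\xi}{r},\tag{4}$$

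$$Q:=\rho+3p=E(4\xi+3z+3\nu-1),\qquad \rho-3p=2E(1-\xi).\tag{5}$$

The dark charge density is measured by

$$j:=\nu\sqrt s=p_u\,a^{-3}(4U_{\rm eff})^{-3/4}B^{-1/4},\qquad \frac{j'}{j}=-3+\Big(\frac32\theta-\eta\Big)\omega .\tag{6}$$

The determinant of the Hessian of $L$ in $(\dot\phi,v)$ is $AJ$, where

$$J=(1+k)(\nu+2s)-4kz=(1+k)(2+3\nu)-2z(1+3k).\tag{7}$$

Equations (2) determine $\ddot\phi$ when $J\neq0$. By a *solution* we mean one with $J>0$. This is the branch containing the initial condition $\dot\phi(0)=0$ of [4].

Finally, introduce the normalized inflaton momentum

$$y=\frac{(1+k)\dot\phi}{4\alpha H}=\frac{(1+k)\,\omega}{4\alpha^2}.$$

Since $\partial_\phi L=\alpha E(\theta-z-\eta s)$, the inflaton equation takes the exact form

$$y'=\kappa\,(g-y),\qquad \kappa=3-\epsilon=\frac{3(1+z+\nu)}{2r},\qquad g=\frac{\theta-\eta-(1-\eta)z-\eta\nu}{1+z+\nu}.\tag{8}$$

From (4) we also get

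$$3\xi(1+k)^2=4\alpha^2y^2r,\qquad \epsilon=\frac{4\alpha^2y^2}{1+k}+\frac{3\nu}{r}.\tag{9}$$

We have $0<\kappa\le3$ and $-1<g<1-\eta$. Hence **the region $|y|\le1$ is forward invariant**, whatever the values of $b$ and $p_u$.

## 3 The two-measures theory – the epochs of the evolution

### The exit from inflation

**Theorem 1.**

*(i) If $\alpha\le1/2$, a solution that accelerates at one moment accelerates at all later moments. This holds for all values of the other parameters and all initial data.*

*(ii) If $\alpha>1/2$, then for every $\beta\ge0$ and all sufficiently large $\mathcal R$ some solutions pass from acceleration to deceleration.*

*Proof.* We compute $Q'$ on the surface $Q=0$. There

$$3\nu=1-4\xi-3z,\qquad s=\tfrac43(1-\xi)-2z,\qquad r=1-\xi .$$

So $\xi<1/4$, $z<1/3$, and $J>0$ by (7).

Put $\lambda=X'/E$ and $\mu=Y'/Y$. Multiplying the inflaton equation by $\dot\phi$ and differentiating the cubic, we obtain

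$$\begin{aligned}(1+k)\lambda+2z\mu&=S_1:=-6(\xi+z)+\omega(z+\theta-\eta s),\\ 2k\lambda+(\nu+2s)\mu&=S_2:=-6\nu+2\omega(z-\theta+2\eta s).\end{aligned}$$

Therefore $J(\lambda-\mu)=(\nu+2s+2k)S_1-(1+k+2z)S_2$.

By (5), $Q=2(\rho+X-E)$. On $Q=0$ we have $\rho'=-2\rho$, so $Q'/(2E)=-2(1-\xi)+\lambda-\mu+\theta\omega$. Substituting for $\nu$ and $s$, and using $z=k\xi$, gives

$$\frac{JQ'}{2E}=-P_0+\omega\,(P_1+\theta P_2-\eta P_3),\tag{10}$$

$$\begin{aligned}P_0&=4(1-\xi)\big[1+4\xi+k(1+5\xi)\big], & P_1&=z(1-4\xi-9z),\\ P_2&=8(1-\xi)+7k-10z-9kz, & P_3&=s(7-4\xi+6k+3z).\end{aligned}$$

Here $P_0$, $P_2$ and $P_3$ are positive.

(i) For $\alpha\le1/2$, (4) gives $\omega^2\le3\xi/(1-\xi)$. The identity

$$3(1-\xi)(1+4\xi)^2-\xi(7-4\xi)^2=(1-4\xi)^2(3-4\xi)$$

then yields the first inequality below. The other two follow from it because $\xi<1/4$:

$$|\omega|(7-4\xi)\le3(1+4\xi),\qquad 2|\omega|\le1+4\xi,\qquad |\omega|(2+\xi)\le1+5\xi .\tag{11}$$

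If $\omega>0$, the bracket in (10) is less than

$$P_1+P_2=8(1-\xi)+7k-9z-4\xi z-9z^2-9kz\le(1-\xi)(8+7k).$$

By (11), $\omega$ times the last expression is at most $P_0$.

If $\omega<0$, minus the bracket is less than

$$P_3-P_1=\tfrac43(1-\xi)(7-4\xi+6k+3z)-z(15-12\xi+12k-3z)\le\tfrac43(1-\xi)\big[7-4\xi+3k(2+\xi)\big].$$

By (11), $|\omega|$ times the last expression is again at most $P_0$.

The case $\omega=0$ is immediate. Thus $Q'<0$ wherever $Q=0$, and a negative $Q$ can never return to zero.

(ii) Take $x=\sqrt\delta$ and choose $p_u/a^3$ so that $j=\delta$. For small $\delta$ we have $Q<0$ at $\dot\phi=0$ and $Q>0$ for large $\dot\phi$. So $Q=0$ for some $\dot\phi>0$, and there $2/3\le s\le4/3$.

As $\delta\to0$ we get $\theta\to1$ and $\eta,k,z,\nu\to0$. Hence $\xi\to1/4$ and $\omega\to2\alpha$. The right side of (10) tends to $6(2\alpha-1)>0$. ∎

For $b\geq0$ this rules out the whole range $10^{-20}\le\alpha\le0.2$ that [4] lists as theoretically expected.

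### The motion of the inflaton

We now take $\alpha^2\le1/2$. This includes the values $\alpha=0.64$ and $\alpha=0.7$ used in [4].

**Lemma.** *If $\alpha^2\le1/2$ and $|y|\le1$, then $|\omega|\le2$, $-6\le j'/j<0$, and*

$$\xi\le\frac{1+3\nu}{1+3k+3k^2},\qquad r\le\frac32(1+3\nu),\qquad z\le\frac{y^2(1+3\nu)}4,$$

$$s\ge\frac56,\qquad \nu\le1.1\,j,\qquad \kappa\ge\frac{1+\nu}{1+3\nu}>\frac13,\qquad J\ge1+k .$$

*Proof.* The definition of $y$ gives $|\omega|\le4\alpha^2\le2$. The bounds on $j'/j$ follow from (6), since $-1<\frac32\theta-\eta<\frac32$.

By (9) and (4), $3\xi(1+k)^2\le2r=(2+3k)\xi+1+3\nu$. This is the bound on $\xi$, and the bounds on $r$ and $\kappa$ follow from it. The bound on $z$ follows from (9) and $k/(1+k)^2\le1/4$.

Since $6k\le1+3k+3k^2$, we also have $z\le(1+3\nu)/6$. Hence $s=1+\nu-z\ge5/6$ and $\nu=j/\sqrt s\le1.1j$.

Finally, $2k(1+3k)\le(1+k)(1+3k+3k^2)$. So $2z(1+3k)\le(1+k)(1+3\nu)$, and (7) gives $J\ge1+k$. ∎

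**Theorem 2.** *Let $\alpha^2\le1/2$ and $\dot\phi(0)=0$. The solution exists for all $t\ge0$, and $a\to\infty$. There is $N_c\in[0,\infty]$ such that $\phi$ is non-increasing for $N\le N_c$ and strictly increasing for $N>N_c$.*

*(i) If $N_c=\infty$, then either $x\to x_*$ and $\rho\to U_-+U_+$, or $x\to\infty$ and $\rho\to U_-$.*

*(ii) If $N_c<\infty$, then $x(N_c)<x_*$ and $\rho\to U_+$. As $N\to\infty$,*

$$e^{\alpha\phi}\sim\frac{4\alpha^2f_1}{M_1}\,N,\qquad 1+w\sim\frac1{6\alpha^2N^2}.\tag{12}$$

*Proof.* *Existence.* Since $y(0)=0$, the Lemma applies at all times. On a finite $N$-interval it bounds $|\ln x|$, $\nu$, $\xi$ and $s$, hence also $\dot\phi$. It keeps $J$ and $\rho$ away from zero. So the solution extends to all $N\ge0$. As $H$ decreases, $t=\int dN/H$ diverges.

*At most one turn.* Where $y=0$, we have $j=\nu\sqrt{1+\nu}$. By (8), $y'$ then has the sign of $h(x)-\nu$, where

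$$h(x)=\frac\theta\eta-1=\frac{1-\delta x}{x(x+\delta)} .$$

The function $h$ is positive exactly on $(0,x_*)$, and it is decreasing there.

Suppose that $y>0$ on a finite interval $(N_1,N_2)$ and vanishes at both ends. Then $\nu(N_1)\le h(x(N_1))$, so $x(N_1)<x_*$. Also $\nu(N_2)\ge h(x(N_2))$. But $x$ and $j$ both decrease on the interval, so

$$\nu(N_2)<\nu(N_1)\le h(x(N_1))<h(x(N_2)),$$

a contradiction. Thus $\{y>0\}$ is either empty or a half-line $(N_c,\infty)$. In the second case

$$\nu(N_c)\le h(x(N_c))\le x(N_c)^{-2},\qquad x(N_c)<x_* .\tag{13}$$

*Limits.* Being eventually monotone, $x$ has a limit in $[0,\infty]$. By (3) and (6), $\nu=O(e^{-3N})$.

If the limit is finite and positive, then $y$ is integrable, because $k$ is bounded. Since $y'$ is bounded, $y\to0$. Then (8) gives $y'\to3(\theta-\eta)$, which must vanish. So the limit is $x_*$.

If the limit is $0$ or $\infty$, then $\theta-\eta\to0$. Also $(1-\eta)z\to0$, since $k\to0$ in the first case and $\eta\to1$ in the second. Hence $g\to0$, and $\kappa>1/3$ gives $y\to0$.

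In every case $\xi,z\to0$ and $\rho/U_{\rm eff}=2sr\to1$. This proves (i). With (13), it shows that $x\to0$ and $\rho\to U_+$ in case (ii).

*Rates.* In case (ii), $k=O(x)$ and $\xi\to0$, so $g/x\to1/\delta$. Moreover

$$(y/x)'=\kappa\,g/x-(\kappa-\omega)\,y/x,\qquad \kappa\to3,\quad\omega\to0 .$$

Therefore $y/x\to1/\delta$ and $(1/x)'=\omega/x\to4\alpha^2/\delta$. So $x\sim\delta/(4\alpha^2N)$ and $y\sim1/(4\alpha^2N)$. Now (12) follows from (9) and $x/\delta=f_1e^{-\alpha\phi}/M_1$. ∎

The stage $N<N_c$ is the "climbing up the slope" observed in [5–8]. After it, $\phi$ grows like $\alpha^{-1}\ln t$, a drift slow enough to look like freezing. The only possible finite limit of $\phi$ is the top of the bump.

### The four epochs

The data at rest are described by $x_0=x(0)$ and $j_0=j(0)$. The second can be given any positive value through $p_u/a(0)^3$. Put

$$w_\alpha=\tfrac83\alpha^2-1 .$$

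**Theorem 3.** *Let $1/4<\alpha^2\le1/2$, $\beta\ge0$ and $0<\tau\le10^{-3}$. Suppose that $\dot\phi(0)=0$, $j_0\ge1$ and*

$$x_0^2\ge1+3\ln\frac1\tau,\qquad e^5x_0(1+j_0)^{2/3}\le\sqrt{\mathcal R},\qquad \mathcal R\,\tau^7>1+\beta .\tag{14}$$

*Then the solution passes through the following stages, in this order.*

1. *It decelerates during the first $\frac16\ln(2j_0)$ e-folds. Moreover $w(0)\to1/3$ as $j_0\to\infty$.*
2. *It inflates without interruption for at least $(x_0^2-1)/(8\alpha^2)$ e-folds.*
3. *It satisfies $|w-w_\alpha|\le12\tau$ during $N_M$ consecutive e-folds, where*
$$\frac1{8\alpha^2}\ln\frac{\mathcal R\tau^7}{1+\beta}\le N_M\le\frac{\ln(2\mathcal R)}{8\alpha^2-36\tau}.$$
*This stage is decelerating if $4\alpha^2>1+18\tau$.*
4. *From some moment on it accelerates forever, with $\rho\to U_+$ and the asymptotics (12).*

*Proof.* *First deceleration.* By (5), $Q\le0$ requires $\nu\le1/3$, and then $j\le\nu\sqrt{1+\nu}<1/2$. The Lemma gives $j\ge j_0e^{-6N}$, which proves the first claim. At $N=0$ we have $w=(\nu-1)/(3\nu+1)$, which proves the second.

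*The inflaton turns before the bump.* Consider the time during which $N\le N_c$ and $x\le x_*$. Here $y\le0$, $\theta\ge\eta$ and $x^2\ge x_0^2>21$. By (6), $j\le j_0e^{-3N}$.

Put $N_1=1+\frac13\ln(1+j_0)$. For $N\ge N_1$ the Lemma gives

$$\nu\le0.055\,e^{-3(N-N_1)},\qquad \kappa\ge0.9,\qquad -g\le\nu+(1-\eta)z\le\nu+0.02|y| .$$

By (8), $|y|'\le3\nu-0.88|y|$. Integrating from $N_1$ gives $\int|y|\,dN\le1.055/0.88<1.2$. Since $|\omega|\le2|y|\le2$,

$$\ln(x/x_0)\le2N_1+2.4=\tfrac23\ln(1+j_0)+4.4 .$$

By (14), $x\le e^{-0.6}x_*$. So $x$ neither reaches $x_*$ nor tends to it, and Theorem 2 gives $N_c<\infty$. This also proves item 4.

*Inflation.* By (13), $\nu(N_c)<1/21$, so $j(N_c)<0.05$. As $j$ decreases, $\nu\le0.055$ for all $N\ge N_c$.

After $N_c$ the function $1-\eta$ increases, and $g<1-\eta$. So (8) gives

$$0\le y\le1-\eta=\frac1{1+x^2}.$$

While $x\ge1$, (9) yields $\epsilon\le\frac12+6\nu<1$. Moreover

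$$\big(\tfrac12x^2+\ln x\big)'=-(1+x^2)\,\omega\ge-4\alpha^2 .$$

The descent from $x(N_c)\ge x_0$ to $x=1$ therefore takes at least $(x_0^2-1)/(8\alpha^2)$ e-folds. This proves item 2.

During this descent $\omega\le1$, so $j'/j\le-3/2$. By (14) the descent lasts at least $\frac34\ln(1/\tau)$ e-folds. Hence $\nu\le\tau/10$ from then on.

*The slope.* Put

$$x_1=\sqrt{\tau/(1+\beta)},\qquad x_2=\tau^2x_1,\qquad x_3=\delta/\tau .$$

By (14), $x_3<x_2$. For $x_3\le x\le x_1$ we have $1-\theta\le\tau$, $\eta\le x^2$ and $k,z\le1.003\,\beta x^2$. Therefore

$$1-g\le(1-\theta)+\eta+2z+2\nu\le3.3\,\tau,\qquad \kappa\ge1-\tau/5 .$$

Since $\omega\le2$, going from $x_1$ to $x_2$ takes at least $\ln(1/\tau)$ e-folds. So for $x_3\le x\le x_2$, (8) gives

$$0\le1-y\le3.3\,\tau+\tau^{1-\tau/5}\le4.4\,\tau .$$

In this range $k\le\tau/10$. Then (9) gives $|\epsilon-4\alpha^2|\le18\tau$, that is, $|w-w_\alpha|\le12\tau$.

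Let $N_M$ be the duration of this range. Since $\omega\le4\alpha^2$, we have $N_M\ge\ln(x_2/x_3)/(4\alpha^2)$, which is the stated lower bound.

For the upper bound, $\rho(N_c)=(1+\nu)(1+3\nu)U_{\rm eff}\le2U_-$, and $\rho$ decreases to $U_+$. In the range considered, $-\rho'/\rho=2\epsilon\ge8\alpha^2-36\tau$. ∎

**The physical hierarchy.** Take

$$\alpha^2=\tfrac38,\quad \mathcal R=10^{120},\quad 0\le\beta\le9,\quad \tau=10^{-3},\quad 14\le x_0\le10^{30},\quad 1\le j_0\le10^{40}.$$

Conditions (14) hold throughout this range. Inflation lasts at least 65 e-folds. It is followed by a stage with $|w|\le0.012$ and $75<N_M<94$. A matter epoch spanning at least the factor $0.6/(3\times10^{-4})=2000$ sought in [4] is obtained already for $\mathcal R=10^{31}(1+\beta)$.

All these solutions start on the upper plateau, on the near side of the bump. By Theorem 2, solutions starting at rest beyond the bump inflate forever. This agrees with the eternal inflation reported in [4–6].

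**Corollary.** *Fix $\alpha,\beta,\tau,x_0,j_0$ as in Theorem 3, with $4\alpha^2>1+18\tau$. Let $t_{SD}$ be the end of the inflation in item 2, and $t_{AE}$ the start of the final acceleration. Then $t_{SD}/t_{AE}=O(\mathcal R^{-1/2})$ as $\mathcal R\to\infty$. In particular the ratio can be brought below the value $10^{-50}$ sought in [5–7].*

*Proof.* Use units with $U_-=1$. Then $z=\beta\theta X/2$, and the evolution of $(x,\dot\phi,j)$ depends only on $\alpha,\beta,\delta$. The dependence is smooth down to $\delta=0$.

For $\delta=0$, where $x_*=\infty$, the same arguments show that the inflaton turns and that $x$ has no finite positive limit. So $x$ falls below $x_2$ in finite time. By continuous dependence, $t_{SD}$ stays bounded as $\delta\to0$.

At $x=x_3$ we have $\rho=2srU_{\rm eff}\le4(1+1/\tau)^2\delta^2$. During the preceding e-fold $\rho$ is at most $e^6$ times larger. That e-fold therefore lasts at least ${\rm const}/\delta$, and it ends before $t_{AE}$. ∎

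### The matter epoch

The next result covers all $\alpha>0$ and all initial data. It shows that no other regime of the model gives a long matter epoch.

**Theorem 4.** *Let $\alpha>0$, $\beta\ge0$ and $0<\zeta\le1/10$.*

*(i) If $|w_\alpha|<\zeta$, then for every $\ell$ and all sufficiently large $\mathcal R$ some solutions have more than $\ell$ e-folds of inflation, followed by more than $\ell$ consecutive e-folds with $|w|\le\zeta$.*

*(ii) If $|w_\alpha|>\zeta$, there is a finite $\ell(\alpha,\beta,\zeta)$ such that no solution keeps $|w|\le\zeta$ for $\ell$ consecutive e-folds. This bound is independent of $\mathcal R$, $p_u$ and the initial data.*

*Proof.* In case (i), $1/4<\alpha^2<1/2$. Apply Theorem 3 with $12\tau\le\zeta-|w_\alpha|$ and large $x_0$.

For (ii), suppose there are solutions with $|w|\le\zeta$ on $[0,\ell]$, with $\ell\to\infty$. The value of $\delta$ may vary with $\ell$.

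*Uniform bounds.* By (5), $r(1-3w)=2(1-\xi)$, so $1/2\le r<3$. The identity $p/E=\xi+z+s/2-1=wr$ gives

$$\xi+z+\tfrac s2\le1.3,\qquad s\le2.6,\qquad \nu\le0.3+\tfrac s2 .$$

If $s\le1/3$, then $z>2/3$, and

$$\xi J=(\xi+z)(\nu+2s)-4z^2\le1.3\,\big(0.3+\tfrac56\big)-\tfrac{16}9<0 .$$

This contradicts $J>0$. Hence $s>1/3$, and

$$\tfrac13\le\rho/U_{\rm eff}\le16,\qquad 2.7\le-\rho'/\rho\le3.3 .\tag{15}$$

*The inflaton is on the slope.* By (3) and (15), on $[\ell/3,2\ell/3]$ we have

$$\tfrac1{48}\,e^{0.9\ell}\,U_+\le U_{\rm eff}\le96\,e^{-0.9\ell}\,U_- .$$

So $x\to0$ and $\delta/x\to0$ uniformly there. Consequently $\theta\to1$, $\eta\to0$, $k\to0$ and $B/D\to1$.

*The darkon is diluted.* We have $j<3$ at $N=\ell/3$. By (6) and (15), on the same interval

$$j\le{\rm const}\cdot e^{-(3-\frac34\cdot3.3)(N-\ell/3)} .$$

Thus $\nu\to0$ uniformly on $I=[\ell/2,2\ell/3]$. By (4), on $I$,

$$\omega^2=\frac{4\alpha^2(\epsilon-3\nu/r)}{1+k}=4\alpha^2\epsilon+o(1).$$

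In particular $\omega$ has a fixed sign on $I$.

*The contradiction.* We have $(\ln\rho)'=-2\epsilon$ and $(\ln U_{\rm eff})'=-2(\theta-\eta)\omega$. So (15) implies

$$\int_I\big[\epsilon-(\theta-\eta)\omega\big]\,dN=O(1).$$

The integrand equals $\sqrt\epsilon\,(\sqrt\epsilon\mp2\alpha)+o(1)$, with one choice of sign throughout $I$. Now $\epsilon$ lies in $[\frac32(1-\zeta),\frac32(1+\zeta)]$, while $4\alpha^2=\frac32(1+w_\alpha)$ lies outside this interval. The integrand therefore keeps its sign and stays away from zero. The modulus of the integral grows linearly in $\ell$, a contradiction. ∎

Letting $\zeta\to0$ singles out $\alpha^2=3/8$. For values such as $\alpha=1.4$ [5] or $\alpha=2.38$ [8], no tuning of the plateau ratio or the dark charge gives arbitrarily long matter epochs.

### The darkon as dark matter

The term identified as dust in [3] is $vp_u/a^3$. Its ratio to the total energy density is $\Omega_u=2\nu/r$.

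For a minimally coupled multi-field Lagrangian such as (1), the short-wavelength sound speeds are determined by the second-derivative terms of the scalar equations [12]. Here they solve $\det(c^2K-K_0)=0$, where $K$ is the Hessian of $L$ in $(\dot\phi,v)$ and $K_0={\rm diag}(\partial_XL,\partial_YL)$.

**Proposition.** *On every solution, both sound speeds satisfy $c^2>\Omega_u/8$.*

*Proof.* We have $K_0={\rm diag}(1+k,A\nu)$. The matrix $K$ has diagonal $(1+k,\,A(\nu+2s))$ and determinant $AJ>0$. So both matrices are positive definite, and both values of $c^2$ are positive. Since $s\le1+\nu$,

$$c_1^{-2}+c_2^{-2}={\rm tr}\,(K_0^{-1}K)=2+\frac{2s}\nu\le\frac{2+4\nu}{\nu}.$$

On the other hand, (4) gives $\Omega_u\le4\nu/(1+3\nu)$, so $8/\Omega_u\ge(2+6\nu)/\nu$. ∎

If the dust term supplies a quarter of the energy density, both sound speeds exceed $0.17$ of the speed of light. The analogous obstruction for a single quadratic k-essence field is known [13, 14]. In the matter epoch of Theorem 3 we have $\Omega_u\le0.4\tau$, so that epoch is driven by the inflaton.

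The table compares the results with the earlier numerical studies.

| Quantity | Numerical studies [4–8] | Proved here |
|---|---|---|
| Exit from inflation | found for selected $\alpha$ | possible exactly for $\alpha>1/2$ |
| E-folds of inflation | up to 22 for $b>0$, 68 for $b=0$ | any number, for every $b\ge0$ |
| Second deceleration | factor 6 in $a$ in [4] | factor above $e^{75}$ with $w$ within $0.012$ of zero, at $\mathcal R=10^{120}$ |
| Start on the upper plateau | reported to give no exit | gives the four epochs under (14) |
| Late inflaton | reported constant | $\phi\sim\alpha^{-1}\ln t$ for $\alpha^2\le1/2$ |

## 4 Conclusions

We have shown that the two-measures model with darkon and inflaton produces an initial deceleration, long inflation, a long matter-like epoch and late acceleration at the physical ratio of the two plateaus. The initial data may range over many orders of magnitude. The one quantity that must be tuned for the matter epoch is the exponent, at $\alpha^2=3/8$, and for $\alpha\le1/2$ inflation never ends.

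These are statements about the expansion history. The matter epoch is carried by the inflaton, the darkon is never cold when it is abundant, and the solutions contain no reheating. A complete cosmology would therefore need further ingredients.

We have not treated $b<0$ or $M_1<0$, and Theorems 2 and 3 require $\alpha^2\le1/2$. Theorem 3 establishes the four stages and their order, but it does not count the sign changes of $\ddot a$ in the transitions between them.
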